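\documentclass[12pt,reqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{parskip}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcounter{para}[section]
\renewcommand{\thepara}{\S\arabic{section}.\arabic{para}}
\newcommand{\pg}[1][]{\par\medskip\refstepcounter{para}\noindent\textbf{\thepara\ #1}\ }

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\renewcommand{\AA}{\mathcal{A}}

\title{The relative Fukaya category of the cylinder\\ via a triangle and a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Evans and Lekili computed the endomorphism algebra of \(n+1\)
  cotangent fibres in the wrapped Fukaya category of \(T^*S^1\)
  relative to \(n+1\) points, and showed that the mapping class group
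  preserves the subcategory which these fibres split-generate. We give
  a short proof of both statements, for every \(n\geq 0\) and after
  any change of coefficients. The algebra is read off from a Euclidean
  triangle. The invariance follows from a single square, which shows
  that the subcategory contains every embedded arc.
\end{abstract}

\section{Introduction}

\pg Draw a noughts-and-crosses grid and call its lines
\(K_0,K_1,K_2,K_3\), going anticlockwise around the central square. In
a Fukaya category, this square says that the morphism \(K_0\to K_3\)
factors through the cone on \(K_1\to K_2\). If the grid sits in a
surface in such a way that \(K_0\) is a wrapped copy of \(K_3\), then
the morphism is invertible, and so \(K_0\) is a summand of the
cone. The point of this note is that no other higher product is needed
for the braid group actions which Evans and Lekili \cite{EL}
constructed on noncommutative resolutions of \(cA_n\) singularities.

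\pg The setting is as follows. Fix a field \(k\) and an integer
\(n\geq 0\), and put \(R=k[t_0,\ldots,t_n]\). Give \(T^*S^1\)
coordinates \((p,q)\in\R\times\R/(n+1)\Z\), the Liouville form
\(p\,dq\) and the line field tangent to the fibres. Set
\[L_i=\{q=i\},\qquad z_i=(0,i+\tfrac12),\qquad D=\{z_0,\ldots,z_n\},\]
reading the indices of \(L_i\), \(z_i\) and \(t_i\) modulo
\(n+1\). The fibres \(L_i\) carry the constant grading. In the
relative wrapped Fukaya category, branes avoid \(D\) and a polygon
\(P\) is counted with the weight
\(\pm\prod_i t_i^{\operatorname{mult}(P,z_i)}\). We write
\(\WW=\WW(T^*S^1,D)\) for its split-closed triangulated envelope, and
\(\LL\subset\WW\) for the subcategory split-generated by
\(L_0,\ldots,L_n\). For a commutative \(R\)-algebra \(S\), the symbol
\(\otimes_RS\) means extension of scalars on hom-spaces.

\pg[Main Theorem (Evans--Lekili {\cite[\S1.7]{EL}}).]\label{thm:main}
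{\it For every such \(S\):}
\begin{enumerate}[A.]
\item {\it In \(\WW\otimes_RS\), the object \(\bigoplus_{i=0}^nL_i\)
    has endomorphism \(A_\infty\)-algebra quasi-isomorphic to
    \(\AA\otimes_RS\). Here \(\AA\) is the algebra of \ref{dfn:alg},
    placed in degree zero with no higher products.} (See Section
  \ref{sct:algebra}.)
\item {\it The mapping class group \(\Gamma(T^*S^1,D)\), formed from
    the compactly supported graded symplectomorphisms which fix each
    point of \(D\), preserves \(\LL\otimes_RS\).} (See Section
  \ref{sct:action}.)
\end{enumerate}

\pg[Remarks.] (i) We deduce (B) from the stronger statement that every
embedded arc avoiding \(D\) lies in \(\LL\). This also covers
symplectomorphisms which permute the points of \(D\), as in
\cite[\S3.2]{EL}.

(ii) We make no claim about closed or immersed curves, and we do not
revisit the \(B\)-side calculations of \cite{EL}.

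\pg[Earlier proofs.] In \cite{EL}, part (A) is obtained by extending
the polygon formula of Haiden, Katzarkov and Kontsevich \cite{HKK} to
weighted quadrilaterals. For (B), a generating set of the mapping
class group reduces the problem to one half-twisted arc. After
inserting stops, this arc is identified with an explicit twisted
complex by evaluating eight \(\mu_3\)-terms, and the stops are then
removed. That argument is written out for \(n\geq 2\). It gives a
formula for the half-twist, which we will not need.

More recently, Mamaev has built a general theory of immersed branes
with bounding cochains and DG coefficients on marked surfaces. Within
it he identifies the category of any arc system, and shows that all
full arc systems generate the same subcategory \cite[Theorem
5]{Mamaev}. Applied to the fibres and their images under a mapping
class, this gives (B) in his model.

The proof of (B) below counts one polygon. Two observations make this
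possible. First, \(\LL\) is split-closed, so a retraction is enough
and no exact triangle or inverse morphism has to be found. Second, if
we cut along the fibres \emph{through} the marked points, rather than
along the \(L_i\), then the pieces are unmarked strips, in which there
is nothing left to compute. We use no stops, no immersed curves and no
generators of the mapping class group, and small \(n\) needs no
separate treatment.

\pg[Sources of the ideas.] For \(D=\emptyset\), the triangle count of
Section \ref{sct:algebra} is the standard one for the cylinder
\cite[Section 4.2]{AurouxGuide}. Lekili and Perutz \cite{LP} weighted
straight-sided triangles by lattice points on the torus, and a product
rule much like \eqref{eq:product} holds for KLRW algebras
\cite{ADLSZ} (see \cite[Section 2.3]{Tong}). Lemma \ref{lma:square} is
a weak form of the familiar exact triangle of three arcs
\cite{AurouxSym}, \cite[Section 3.3]{HKK}. Proving split-generation by
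factoring the identity through a twisted complex is the strategy of
\cite{Abouzaid}. The surgery in \ref{pg:induction} is the one Hatcher
\cite{Hatcher} used to contract arc complexes, and LePage and Shende
\cite{LS} break curves into straight arcs in a related setting.

\pg[Conventions.]\label{pg:conventions} We work in the annulus
\(\Sigma=\{|p|\leq 1\}\), oriented by \(dp\wedge dq\), so that the Reeb
flow follows the boundary orientation. An \emph{arc} is a graded,
properly embedded interval in \(\Sigma\) which avoids \(D\). Extended
by rays, it is an object of \(\WW\). Truncating to \(\Sigma\) loses
nothing, since rescaling \(p\) fixes \(D\). Isotopies of arcs must
avoid \(D\), but may slide the endpoints along \(\partial\Sigma\). A
\emph{wrapping} is an isotopy which moves both endpoints in the Reeb
direction. We compose from right to left and use the twisted complexes
of \cite[Section 3]{Seidel}.

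Like \cite{EL}, we take the construction of the category as given. We
use only the following formal properties of wrapped Floer theory
\cite{AS}, in the form in which they arise when the category is
defined by localisation \cite[Section 3]{GPS}.
\begin{enumerate}[(W1)]
\item For arcs \(K_0,\ldots,K_d\) in general position and \(i<j\), let
  \(CF(K_i,K_j)\) be the free module on \(K_i\cap K_j\). These modules
  form a directed \(A_\infty\)-category. Its operations are weighted
  counts of immersed polygons with convex corners, whose sides occur
  anticlockwise in order of increasing index. It maps to \(\WW\) by an
  \(A_\infty\)-functor which is the identity on objects, compatibly
  with enlarging the list of arcs.
\item A wrapping from \(K\) to \(K^+\) has a \emph{continuation
    element} in \(HF^0(K^+,K)\), which becomes invertible in
  \(\WW\). These elements multiply under concatenation. For a small
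  push-off meeting \(K\) once, the continuation element is the
  intersection point, up to sign.
\item If \(K^w\), \(w\geq 0\), is a wrapping of \(K=K^0\) whose
  endpoints move at unit speed, then
  \(H^*\hom_\WW(K,K')=\varinjlim_w HF^*(K^w,K')\), where the maps are
  products with continuation elements.
\end{enumerate}
The references have \(D=\emptyset\). The weights do not disturb the
construction: as long as curves and isotopies avoid \(D\), the number
\(\operatorname{mult}(P,z_i)\) is nonnegative, constant in families
and additive under gluing. Reading the weights in \(S\) gives
\(\WW\otimes_RS\), with the same three properties.

By (W2), isotopic arcs are isomorphic in \(\WW\). Indeed, composing an
isotopy with a fast rotation of a collar of \(\partial\Sigma\) shows
that its two ends have a common wrapping.

\section{The algebra of the fibres}\label{sct:algebra}

\pg[Definition of \(\AA\).]\label{dfn:alg} Take the quiver with
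vertices \(i\in\Z/(n+1)\) and arrows \(a_i\colon i\to i+1\) and
\(b_i\colon i+1\to i\), and let \(e_i\) be the constant path at
\(i\). The algebra \(\AA=\AA(T^*S^1,D)\) is its path algebra over
\(R\) modulo the relations
\[b_ia_i=t_ie_i,\qquad a_ib_i=t_ie_{i+1}.\]
A path which uses both letters contains some \(b_ia_i\) or \(a_ib_i\),
and so can be shortened. Hence \(\AA\) is spanned by the
\emph{monotone} paths, meaning those which use at most one of the
letters \(a\), \(b\).

\pg[Proposition.]\label{prop:algebra} {\it Let \(E\) be the
  endomorphism \(A_\infty\)-algebra of \(\bigoplus_iL_i\) in
  \(\WW\otimes_RS\). Then \(E\) is quasi-isomorphic to
  \(\AA\otimes_RS\).}

\begin{proof}
  Wrap \(L_i\) to \(L_i^w=\{q=i+wp\}\). In the universal cover
  \([-1,1]\times\R\), these arcs lift to the straight segments
  \(\ell_i^w=\{q=i+wp\}\), where now \(i\in\Z\). For generic \(w>w'\),
  the segments \(\ell_i^w\) and \(\ell_j^{w'}\) cross once if
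  \(|j-i|<w-w'\), and are disjoint otherwise. Write \(x_{ji}\) for the
  image of the crossing in \(\Sigma\), so that
  \(x_{j+n+1,i+n+1}=x_{ji}\). These points form a basis of
  \(CF(L_i^w,L_j^{w'})\). At each of them, the first graded line is
  obtained from the second by an anticlockwise rotation through less
  than \(\pi\). So they all have degree zero, and the differential
  vanishes.

  Now take generic slopes \(w_0>w_1>w_2\). A polygon contributing to
  \(\mu_2(x_{lj},x_{ji})\) lifts to one with sides on
  \(\ell_i^{w_0}\), \(\ell_j^{w_1}\), \(\ell_l^{w_2}\), so it is the
  Euclidean triangle which they bound.\footnote{If the three segments
    are concurrent, translate one slightly in the
    \(q\)-direction. This changes neither labels nor weights.} This
  triangle does contribute, because the sides of a triangle, taken in
  order of decreasing slope, run anticlockwise. It consists of the
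  points which lie, in the \(q\)-direction, both between the first two
  segments and between the last two (Figure \ref{fig:triangle}). It
  therefore meets \(\{p=0\}\) in \([i,j]\cap[j,l]\), where \([i,j]\)
  denotes the interval with ends \(i\) and \(j\) in either order. Thus
  \begin{equation}\label{eq:product}
    \mu_2(x_{lj},x_{ji})=\pm\Bigg(\prod_{m\in\Z\,:\ m+\frac12\in[i,j]\cap[j,l]}t_m\Bigg)\,x_{li}.
  \end{equation}

  By (W2) and \eqref{eq:product}, the continuation elements are
  \(\pm x_{ii}\), and multiplying by them on either side sends
  \(x_{ji}\) to \(\pm x_{ji}\). By (W3), \(H^*(E)\) is therefore the
  free \(S\)-module on degree zero classes \(x_{ji}\), with
  \(0\leq i\leq n\) and \(j\in\Z\), and its product is
  \eqref{eq:product}.

  We fix the signs of these classes as follows. Let \(x_{ii}\) be the
  identity of \(L_i\). Put \(\alpha_i=x_{i+1,i}\), and choose the sign
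  of \(\beta_i=x_{i,i+1}\) so that \(\beta_i\alpha_i=t_ix_{ii}\). By
  \eqref{eq:product}, \(\alpha_i\beta_i=s\,x_{i+1,i+1}\) for some
  \(s\in S\). Then \(s\alpha_i=\alpha_i\beta_i\alpha_i=t_i\alpha_i\),
  so \(s=t_i\). Hence
  \[e_i\mapsto x_{ii},\qquad a_i\mapsto\alpha_i,\qquad b_i\mapsto\beta_i\]
  defines a homomorphism \(\AA\otimes_RS\to H^0(E)\). By
  \eqref{eq:product}, the monotone path which starts at \(i\) and has
  displacement \(j-i\) goes to \(\pm x_{ji}\). A spanning set thus
  maps bijectively to a basis, and the homomorphism is an isomorphism.

  Finally, \(\mu_d\) has degree \(2-d\), so the elements of negative
  degree and the cocycles of degree zero span an
  \(A_\infty\)-subalgebra \(E'\subset E\). The inclusion \(E'\to E\)
  and the projection \(E'\to H^0(E)\) are strict
  \(A_\infty\)-morphisms. Both are quasi-isomorphisms, since
  \(H^*(E)=H^0(E)\).
\end{proof}

This proves Theorem \ref{thm:main}(A).

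\begin{figure}[htb]
  \begin{center}
    \begin{tikzpicture}[xscale=3.6,yscale=1.15]
      \fill[gray!30] (0,0) -- (0.769,2) -- (-0.769,0) -- cycle;
      \draw[line width=2pt] (-1,-0.8) -- (-1,2.9);
      \draw[line width=2pt] (1,-0.8) -- (1,2.9);
      \draw[dotted] (0,-0.8) -- (0,2.9) node[above] {\(p=0\)};
      \draw (-0.3,-0.78) -- (1,2.6);
      \draw (-1,-0.3) -- (1,2.3);
      \draw (-1,0) -- (1,0);
      \node[right] at (1,2.7) {\(\ell_0^{w_0}\)};
      \node[right] at (1,2.15) {\(\ell_1^{w_1}\)};
      \node[right] at (1,0) {\(\ell_0^{w_2}\)};
      \foreach \y in {-0.5,0.5,1.5,2.5} \node at (0,\y) {\(\star\)};
      \node[left] at (0,0.5) {\(z_0\)};
      \node[below right] at (0,0) {\(x_{00}\)};
      \node[above left] at (0.769,2) {\(x_{10}\)};
      \node[above] at (-0.8,0.02) {\(x_{01}\)};
    \end{tikzpicture}
  \end{center}
  \caption{The triangle giving \(b_0a_0=t_0e_0\), in the universal
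    cover. Stars mark the lifts of \(D\).}
  \label{fig:triangle}
\end{figure}

\section{Mapping classes}\label{sct:action}

\pg[The action.] A compactly supported graded symplectomorphism
\(\psi\) with \(\psi(z_i)=z_{\sigma(i)}\) carries branes to branes and
polygons to polygons, replacing \(t_i\) by \(t_{\sigma(i)}\) in the
weights. It therefore induces an autoequivalence of \(\WW\) which is
semilinear for the permutation \(\sigma\). For
\(\psi\in\Gamma(T^*S^1,D)\) it is \(R\)-linear, and so also acts on
\(\WW\otimes_RS\).

\pg[Theorem.]\label{thm:arcs} {\it Every arc belongs to \(\LL\).}

This implies Theorem \ref{thm:main}(B). Indeed, \(\psi(L_i)\) and
\(\psi^{-1}(L_i)\) are arcs, so \(\psi(\LL)=\LL\), whatever \(\sigma\)
is. A retract of a twisted complex of the \(L_i\) remains one after
applying \(\otimes_RS\), so \(\Gamma(T^*S^1,D)\) preserves
\(\LL\otimes_RS\) as well.

The proof of Theorem \ref{thm:arcs} rests on one lemma. An \emph{empty
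  triangle} is an embedded disc \(\Delta\subset\Sigma\setminus D\)
whose boundary consists of three arcs, its \emph{sides}, alternating
with three intervals of \(\partial\Sigma\).

\pg[Lemma.]\label{lma:square} {\it If two sides of an empty triangle
  belong to \(\LL\), then so does the third.}

\begin{proof}
  Call the third side \(K\). Identify \(\Delta\) with the unit disc in
  the \((u,v)\)-plane, preserving orientation, so that the intervals
  of \(\partial\Sigma\) occupy the angles \([25^\circ,65^\circ]\),
  \([115^\circ,215^\circ]\) and \([235^\circ,335^\circ]\), with \(K\)
  between the last two. Draw the four chords
  \[K_0=\{v=-\tfrac12\},\quad K_1=\{u=\tfrac12\},\quad
    K_2=\{v=\tfrac12\},\quad K_3=\{u=-\tfrac12\},\] as on the left of
  Figure \ref{fig:square}. Both \(K_0\) and \(K_3\) are isotopic to
  \(K\), while \(K_1\) and \(K_2\) are isotopic to the other two
  sides. For \(j=1,2,3\) let \(x_j\) be the point
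  \(K_{j-1}\cap K_j\), and let \(y\) be the point \(K_0\cap
  K_3\). Each spans its Floer complex, and so is closed. Opposite
  chords are disjoint, so
  \begin{equation}\label{eq:disjoint}
    CF(K_0,K_2)=CF(K_1,K_3)=0.
  \end{equation}

  An anticlockwise quarter-turn carries \(K_3\) to \(K_0\) and keeps
  its endpoints in \(\partial\Sigma\). This is a wrapping, and we use
  it to grade \(K_0\), so that \(|y|=0\). Its continuation element is
  a scalar multiple of \(y\) and is invertible in \(\WW\). Hence \(y\)
  is invertible in \(\WW\).

  Since the \(K_j\) are embedded intervals, a polygon with corners
  \(x_1,x_2,x_3,y\) has the same boundary as the central square. In
  the universal cover, its multiplicities are the winding numbers of
  that boundary, so it is the central square. The square misses \(D\),
  and therefore
  \begin{equation}\label{eq:square}
    \mu_3(x_3,x_2,x_1)=\pm y.
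  \end{equation}

  Grade \(K_1\) and \(K_2\) so that \(|x_1|=0\) and \(|x_2|=1\); then
  \(|x_3|=0\) by \eqref{eq:square}. Consider the twisted complex
  \[C=\big(K_1\xrightarrow{\ x_2\ }K_2\big),\]
  whose image in \(\WW\) lies in \(\LL\). The morphisms
  \(x_1\colon K_0\to C\) and \(x_3\colon C\to K_3\) have differentials
  \(\mu_2(x_2,x_1)\) and \(\mu_2(x_3,x_2)\), which vanish by
  \eqref{eq:disjoint}. Their composite is
  \(\mu_2^{Tw}(x_3,x_1)=\mu_3(x_3,x_2,x_1)=\pm y\), which is
  invertible in \(\WW\). So \(K\cong K_0\) is a summand of \(C\), and
  belongs to \(\LL\).
\end{proof}

\begin{figure}[htb]
  \begin{center}
    \begin{tikzpicture}
      \fill[gray!30] (-1.1,-1.1) rectangle (1.1,1.1);
      \draw[gray] (0,0) circle [radius=2.2];
      \draw[line width=2.5pt] (25:2.2) arc [radius=2.2,start angle=25,end angle=65];
      \draw[line width=2.5pt] (115:2.2) arc [radius=2.2,start angle=115,end angle=215];
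      \draw[line width=2.5pt] (235:2.2) arc [radius=2.2,start angle=235,end angle=335];
      \draw (210:2.2) -- (330:2.2);
      \draw (300:2.2) -- (60:2.2);
      \draw (30:2.2) -- (150:2.2);
      \draw (120:2.2) -- (240:2.2);
      \node[below] at (0,-1.1) {\(K_0\)};
      \node[right] at (1.1,0) {\(K_1\)};
      \node[above] at (0,1.1) {\(K_2\)};
      \node[left] at (-1.1,0) {\(K_3\)};
      \node[above left] at (1.1,-1.1) {\(x_1\)};
      \node[below left] at (1.1,1.1) {\(x_2\)};
      \node[below right] at (-1.1,1.1) {\(x_3\)};
      \node[above right] at (-1.1,-1.1) {\(y\)};
      \node at (225:2.55) {\(K\)};
      \begin{scope}[shift={(7,0)}]
        \fill[gray!30] (-0.4,-2) -- (-0.4,2) -- (0.4,2) -- (0.4,0.9)
          to[out=-90,in=180] (0.9,0.4) -- (3,0.4) -- (3,-0.4) -- (0.9,-0.4)
          to[out=180,in=90] (0.4,-0.9) -- (0.4,-2) -- cycle;
        \draw[line width=2.5pt] (3,-2) -- (3,2);
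        \draw[dashed] (-2.5,0) -- (3,0);
        \node[left] at (-2.5,0) {\(F\)};
        \node at (-1.6,0) {\(\star\)};
        \node[above] at (-1.6,0) {\(z_i\)};
        \draw[thick] (0,-2) -- (0,2) node[above] {\(K\)};
        \draw (-0.4,-2) -- (-0.4,2);
        \draw (0.4,2) -- (0.4,0.9) to[out=-90,in=180] (0.9,0.4) -- (3,0.4);
        \draw (0.4,-2) -- (0.4,-0.9) to[out=90,in=180] (0.9,-0.4) -- (3,-0.4);
        \node at (1,1) {\(K'\)};
        \node at (1,-1) {\(K''\)};
        \fill (0,0) circle [radius=0.06];
        \node[above right] at (0,0) {\(x\)};
        \node at (1.9,0.18) {\(r\)};
      \end{scope}
    \end{tikzpicture}
  \end{center}
  \caption{Left: the grid inside an empty triangle. Right: the empty
    triangle around \(K\cup r\). The heavy lines belong to
    \(\partial\Sigma\).}
  \label{fig:square}
\end{figure}

\pg[Proof of Theorem \ref{thm:arcs}.]\label{pg:induction} Let
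\(F=\bigcup_i\{q=i+\frac12\}\) be the union of the fibres through the
marked points. Given an arc \(K\), make it transverse to \(F\), with
endpoints off \(F\). We use induction on \(|K\cap F|\).

Suppose first that \(K\) misses \(F\). Then it lies in a strip
\(\{|q-i|<\frac12\}\), which contains no marked point. If its ends are
on different boundary circles, it is isotopic to \(L_i\), up to
grading. Otherwise it is isotopic to a small semicircle at the
boundary. Sliding this semicircle along the boundary until it is
disjoint from its original position is a wrapping with continuation
element zero. By (W2), \(K\) is then a zero object. In both cases
\(K\in\LL\).

Now suppose that \(K\) meets \(F\), and choose \(x\in K\cap F\) with
\(|p|\) maximal. We have \(p(x)\neq 0\), because \(K\) avoids
\(D\). Let \(r\) be the segment of \(F\) which runs from \(x\) to
\(\partial\Sigma\), away from the zero section. It misses \(D\) and
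meets \(K\) only at \(x\). A thin regular neighbourhood of the tripod
\(K\cup r\) is therefore an empty triangle (Figure \ref{fig:square},
right). One of its sides is parallel to \(K\). Each of the other two,
\(K'\) and \(K''\), follows one half of \(K\) towards \(x\), and turns
just before \(x\) to run alongside \(r\). Hence
\[|K'\cap F|+|K''\cap F|=|K\cap F|-1.\]
By induction \(K'\) and \(K''\) belong to \(\LL\), and by Lemma
\ref{lma:square} so does \(K\). This completes the proof of Theorem
\ref{thm:arcs}, and with it that of the Main Theorem.\qed

\pg[Remark about summands.] The Main Theorem concerns
split-generation, but \cite[\S3.2]{EL} is phrased with generation. For
completeness, we note that the same square, used three times, gives
the usual exact triangle, so that summands can be avoided in Theorem
\ref{thm:arcs}.

Identify an empty triangle with the unit disc so that the intervals of
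\(\partial\Sigma\) surround the cube roots of unity. Take \(\theta\)
slightly less than \(120^\circ\), and for \(0\leq j\leq 5\) let
\(K_j\) be the chord from angle \(j\theta\) to angle
\(j\theta+120^\circ\). Any four consecutive chords form a grid as in
\ref{lma:square}, with \(K_j\) a wrapping of \(K_{j+3}\). Let
\(x_j=K_{j-1}\cap K_j\), and choose gradings compatible with these
wrappings so that \(|x_1|=|x_2|=1\). By \eqref{eq:square}, we then have
\(|x_3|=-1\) and \(|x_4|=|x_5|=1\). By \eqref{eq:disjoint},
\[C^+=\big(K_0\xrightarrow{x_1}K_1\xrightarrow{x_2}K_2\big),\qquad
  C^-=\big(K_3\xrightarrow{x_4}K_4\xrightarrow{x_5}K_5\big)\]
are twisted complexes. The exact morphism
\(\mu_1^{Tw}(x_3)\colon C^+\to C^-\) has components
\(\mu_{j-i}(x_j,\ldots,x_{i+1})\colon K_i\to K_j\) for
\(i\leq 2<j\). These vanish for \(j-i\leq 2\) and are invertible in
\(\WW\) for \(j-i=3\). The morphism is thus triangular with invertible
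diagonal, so it is an isomorphism in \(\WW\). As it is also exact,
\(C^+\cong 0\). Each side of the empty triangle is therefore a cone on
the other two, up to shift, and the induction in \ref{pg:induction}
expresses every arc as a twisted complex of the \(L_i\).

\begin{thebibliography}{99}

\bibitem{Abouzaid} M.~Abouzaid, \emph{A geometric criterion for
    generating the Fukaya category}, Publ. Math. IH\'ES 112 (2010),
  191--240.

\bibitem{AS} M.~Abouzaid and P.~Seidel, \emph{An open string analogue
    of Viterbo functoriality}, Geom. Topol. 14 (2010), 627--718.

\bibitem{ADLSZ} M.~Aganagic, I.~Danilenko, Y.~Li, V.~Shende and
  P.~Zhou, \emph{Quiver Hecke algebras from Floer homology in Coulomb
    branches}, arXiv:2406.04258.

\bibitem{AurouxSym} D.~Auroux, \emph{Fukaya categories of symmetric
    products and bordered Heegaard--Floer homology}, J. G\"okova
  Geom. Topol. 4 (2010), 1--54.

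\bibitem{AurouxGuide} D.~Auroux, \emph{A beginner's introduction to
    Fukaya categories}, in Contact and Symplectic Topology, Bolyai
  Soc. Math. Stud. 26 (2014), 85--136.

\bibitem{EL} J.~Evans and Y.~Lekili, \emph{Noncommutative crepant
    resolutions of \(cA_n\) singularities via Fukaya categories},
  arXiv:2307.06592.

\bibitem{GPS} S.~Ganatra, J.~Pardon and V.~Shende, \emph{Covariantly
    functorial wrapped Floer theory on Liouville sectors},
  Publ. Math. IH\'ES 131 (2020), 73--200.

\bibitem{HKK} F.~Haiden, L.~Katzarkov and M.~Kontsevich, \emph{Flat
    surfaces and stability structures}, Publ. Math. IH\'ES 126 (2017),
  247--318.

\bibitem{Hatcher} A.~Hatcher, \emph{On triangulations of surfaces},
  Topology Appl. 40 (1991), 189--194.

\bibitem{LP} Y.~Lekili and T.~Perutz, \emph{Arithmetic mirror symmetry
    for the 2-torus}, arXiv:1211.4632.

\bibitem{LS} E.~LePage and V.~Shende, \emph{Aganagic's invariant is
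    Khovanov homology}, arXiv:2505.00327.

\bibitem{Mamaev} D.~Mamaev, \emph{Fukaya categories of surfaces with
    DG coefficients}, arXiv:2610.36119.

\bibitem{Seidel} P.~Seidel, \emph{Fukaya categories and
    Picard--Lefschetz theory}, European Mathematical Society,
  Z\"urich, 2008.

\bibitem{Tong} Y.~Tong, \emph{Natural transformations between braiding
    functors in the Fukaya category}, arXiv:2511.10462.

\end{thebibliography}

\end{document}
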